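\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\tr}{tr}
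\newcommand{\uor}[1]{\underline{\mathrm{Or}}(#1)}
\newcommand{\oom}{\overline{\omega}^{(2)}}
\newcommand{\omu}{\overline{\mu}^{(2)}}

\title[A short proof of $K$-theoretic M\"obius inversion]
{A short proof of $K$-theoretic M\"obius inversion for EI-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $K$-theoretic M\"obius
inversion theorem of Fiore--L\"uck--Sauer for quasi-finite
EI-categories. A single construction lifts finite projective
resolutions from the automorphism groups to the category. It yields
both splittings of the projective class group, the criterion for type
(FP$_R$), and the formula for the finiteness obstruction. We also show
that M\"obius inversion commutes with the $L^2$-rank for every
quasi-finite, free EI-category. Fiore--L\"uck--Sauer proved this under
an additional condition on the automorphism groups.
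\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and statement of results}

M\"obius inversion on a finite poset comes from a geometric series. The
zeta matrix has the form $1+N$ with $N$ nilpotent, so its inverse is
$1-N+N^2-\cdots$. The entries of $N^l$ count chains of length $l$, and
one obtains Philip Hall's formula for the M\"obius function (see
Rota~\cite{Rota}). Leinster~\cite{Leinster} studied M\"obius inversion
for finite categories in connection with their Euler characteristics.
For finite \emph{EI-categories}, in which all endomorphisms are
invertible, L\"uck~\cite[Chapter~16]{Lueck89} had established a version
in projective class groups. Fiore--L\"uck--Sauer~\cite{FLS} extended
L\"uck's version to quasi-finite EI-categories. These include the proper
orbit category of any discrete group.

In this paper we reprove their theorem~\cite[Theorem~6.22]{FLS}, with
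the same hypotheses and conclusions. Let $\Gamma$ be a quasi-finite
EI-category, and let $R$ be a commutative ring in which the order of
$\{g\in\aut(y)\mid f\circ g=f\}$ is invertible for every morphism
$f\colon y\to x$. The theorem gives two identifications of the
projective class group $K_0(R\Gamma)$ with
\[
\Split K_0(R\Gamma)=\bigoplus_{\overline{x}\in\iso(\Gamma)}K_0(R\aut(x)).
\]
The first is \emph{splitting} $S$, with inverse \emph{extension} $E$.
The second is \emph{restriction} $\Res$, with inverse \emph{inclusion}
$I$. They differ by an automorphism $\omega$ built from the morphism
sets, whose inverse $\mu$ is an alternating sum over chains. Moreover,
$\Gamma$ is of type (FP$_R$) precisely when $\iso(\Gamma)$ is finite and
all automorphism groups are of type (FP$_R$). In that case the
finiteness obstructions satisfy
\[
S\bigl(o(\Gamma;R)\bigr)=
\mu\Bigl(\bigl(o(\aut(x);R)\bigr)_{\overline{x}\in\iso(\Gamma)}\Bigr).
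\]
The definitions are in Section~\ref{sec:modules}, and the precise
statement is Theorem~\ref{the:main}.

The proof in~\cite{FLS} draws on the structure theory developed
in~\cite{Lueck89}. It quotes the splitting theorem for $K_0$
\cite[Theorem~10.34]{Lueck89}, the Filtration Theorem
\cite[Theorem~16.8]{Lueck89}, and the two-out-of-three property for
finite projective resolutions \cite[Lemma~11.6]{Lueck89}. It then runs
two inductions over the length of a module, and refers to the proof
of~\cite[Theorem~16.27]{Lueck89} for the identity $\mu\circ\omega=\id$.

We replace all of this by one lemma, proved in
Section~\ref{sec:lifting}. On the level of modules we have
$\Res EV=V\oplus NV$ for a locally nilpotent functor $N$.
Lemma~\ref{lem:lifting} says that if $Q_*$ is a finite projective
resolution of $\Res M$, then $M$ has a finite projective resolution by
the modules $EV_n$, where
\[
V_n=Q_n\oplus NV_{n-1}.
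\]
Its proof is the computation of one kernel. Applied to a projective
module, the lemma shows that $E$ is onto. Applied to $IV$, it shows that
$I$ is defined on $K_0$. Applied to the constant module, it gives the
criterion for type (FP$_R$). What remains in Section~\ref{sec:moebius}
is the geometric series. The only homological algebra we assume is the
comparison theorem for projective resolutions and the fact that finite
exact complexes of projectives split.

The lemma has close relatives. The functors $S$, $E$, $\Res$, and $I$
are L\"uck's~\cite[Section~9]{Lueck89}, and they form a cleft extension
in the sense of Beligiannis~\cite{Beligiannis}. The decomposition of
$\Res E$ is standard in that theory. So is the case of the lemma in which
$Q_*$ is concentrated in degree zero, which gives a normalized relative
bar resolution; see Green--Psaroudakis--Solberg~\cite[Lemma~2.4]{GPS} and
Kostas~\cite[Section~2]{Kostas}. For a cleft extension whose endofunctor
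is perfect and nilpotent, Kostas~\cite[Proposition~4.10]{Kostas} shows
that restriction preserves and reflects finite projective dimension.
Kropholler--Mart\'{\i}nez-P\'erez--Nucinkis~\cite[Section~3]{KMN} prove
the analogous criterion for type FP$_n$ over proper orbit categories. Our
resolution has the shape of Wall's resolution for a group
extension~\cite{Wall}, and the kernel is computed as in Schanuel's
lemma. What we add is to feed $Q_*$ into the bar construction one degree
at a time. This avoids double complexes, derived functors, and the
two-out-of-three property, and it lets the whole theorem follow from one
induction.

Section~\ref{sec:L2} treats the numerical form of the theorem and is
not needed for its proof. For a quasi-finite, free EI-category of type
(FP$_\IQ$) we obtain
\[
\chi_f^{(2)}(\Gamma)=
\omu\Bigl(\bigl(\chi^{(2)}(\aut(x))\bigr)_{\overline{x}\in\iso(\Gamma)}\Bigr).
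\]
In~\cite[Theorem~6.35]{FLS} this is proved when $\Gamma$ is of type
(FF$_\IQ$) or satisfies \emph{condition~(I)}. That condition asks that
$K_0(\IQ\aut(x))\otimes\IQ$ be generated by classes induced from finite
subgroups, as the Farrell--Jones Conjecture predicts. A trace
computation shows that neither assumption is needed. We close in
Section~\ref{sec:examples} with bisets, Leinster's Euler characteristic,
and the proper orbit category.

\tableofcontents

\section{Modules over an EI-category}\label{sec:modules}

In this section we fix notation and define five functors. Four of them,
$\Res$, $S$, $E$, and $I$, occur in the theorem. The fifth, $N$, is the
off-diagonal part of $\Res E$. The properties we need can be read off
from the definitions.

Let $R\neq0$ be a commutative ring with unit and $\Gamma$ a small
EI-category. Choose a set $X$ of representatives for the set
$\iso(\Gamma)$ of isomorphism classes of objects. For $x,y\in X$ write
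$y\le x$ if $\mor(y,x)\neq\emptyset$. Two morphisms in opposite
directions between the same objects are isomorphisms, since both of their
composites are. Hence $\le$ is a partial order, and a composite is
invertible only if each factor is. Composition makes $\mor(y,x)$ an
$\aut(x)$-$\aut(y)$-biset. We write $R[x]$ for the group ring of
$\aut(x)$.

\begin{definition}[Quasi-finite and free categories]
We say that $\Gamma$ is \emph{quasi-finite} if each $x\in X$ has only
finitely many $y\le x$, and each right $\aut(y)$-set $\mor(y,x)$ has
finitely many orbits and finite isotropy groups. We say that $\Gamma$ is
\emph{free} if each left $\aut(x)$-set $\mor(y,x)$ is free.
\end{definition}

\begin{convention}\label{con:standing}
From now on $\Gamma$ is quasi-finite, and the orders of the isotropy
groups of the right $\aut(y)$-sets $\mor(y,x)$ are invertible in $R$.
Freeness is not assumed before Section~\ref{sec:L2}.
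\end{convention}

An \emph{$R\Gamma$-module} $M$ is a contravariant functor from $\Gamma$
to $R$-modules. Thus $M(x)$ is a right $R[x]$-module. Exactness is tested
objectwise, and it suffices to test it on $X$. The \emph{finitely
generated projective} $R\Gamma$-modules are the direct summands of finite
sums of modules $R\mor(?,x)$ with $x\in X$. Their Grothendieck group is
$K_0(R\Gamma)$.

\begin{definition}[Families]
A \emph{family} $V=(V_x)_{x\in X}$ consists of a right $R[x]$-module
$V_x$ for each $x\in X$. Morphisms and exactness are defined
componentwise. A family is \emph{finitely generated projective} if every
$V_x$ is so and almost all $V_x$ vanish. The Grothendieck group of such
families is
\[
\Split K_0(R\Gamma)=\bigoplus_{x\in X}K_0(R[x]).
\]
\end{definition}

A \emph{finite projective resolution} of a module or family is a
resolution of finite length by finitely generated projectives. If $M$
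has such a resolution $P_*$, its \emph{finiteness obstruction} is
\[
o(M)=\sum_{n\ge0}(-1)^n[P_n].
\]
This does not depend on $P_*$. Indeed, two resolutions are chain homotopy
equivalent, and the mapping cone is a finite exact complex of
projectives, which splits. In particular $o(P)=[P]$ if $P$ is finitely
generated projective. The category $\Gamma$ is \emph{of type (FP$_R$)}
if the constant module $\underline{R}$ has a finite projective
resolution, and then $o(\Gamma;R)=o(\underline{R})$. The same terms apply
to a group, regarded as a category with one object.

\begin{definition}[The functors $\Res$, $S$, $E$, $I$, and $N$]
For an $R\Gamma$-module $M$ define families by
\[
(\Res M)_y=M(y),\qquad
(SM)_y=M(y)\Big/\sum_{\substack{u\colon y\to z\\ \text{not invertible}}}
\operatorname{im}M(u).
\]
For a family $V$ define an $R\Gamma$-module $EV$ and a family $NV$ by
\[
EV=\bigoplus_{x\in X}V_x\otimes_{R[x]}R\mor(?,x),\qquad
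(NV)_y=\bigoplus_{x>y}V_x\otimes_{R[x]}R\mor(y,x).
\]
Finally, $IV$ is the $R\Gamma$-module with
$IV(z)=V_x\otimes_{R[x]}R\mor(z,x)$, where $x\in X$ is isomorphic to $z$.
Isomorphisms act on $IV$ by precomposition, and all other morphisms act
by zero.
\end{definition}

All five functors are additive, and $\Res$ is exact. A morphism of
families $p\colon V\to\Res M$ determines a morphism of $R\Gamma$-modules
\begin{equation}\label{equ:hat}
\widehat{p}\colon EV\to M,\qquad v\otimes u\mapsto M(u)(p(v)).
\end{equation}

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item\label{lem:basic:identities} We have $\Res EV=V\oplus NV$,
$SEV=V$, and $\Res IV=V$. On the summand $V$, the morphism
$\Res\widehat{p}$ is $p$.
\item\label{lem:basic:projective} The functors $E$, $S$, $\Res$, and $N$
preserve finitely generated projectives.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{lem:basic:identities}) Since $\mor(y,y)=\aut(y)$, we have
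$IV(y)=V_y$ and $EV(y)=V_y\oplus(NV)_y$, and $\widehat p$ restricts to
$p$ on $V_y$. The summand $(NV)_y$ is spanned by the elements $v\otimes u$
with $u$ not invertible. Each of them equals $EV(u)(v\otimes\id)$.
Conversely, $EV(u)$ has image in $(NV)_y$ for any non-invertible
$u\colon y\to z$, since no composite $w\circ u$ is invertible. Hence
$(SEV)_y=V_y$.

(\ref{lem:basic:projective}) Let $F^x$ be the family with $R[x]$ at $x$
and zero elsewhere. By additivity it suffices to test the functors on
$F^x$ and on $R\mor(?,x)$. We have $EF^x=R\mor(?,x)$ and $SEF^x=F^x$.
The family $\Res EF^x=(R\mor(y,x))_y$ has finitely many nonzero
components. Each is a finite sum of permutation modules
$R(L\backslash\aut(y))$ with $|L|$ finite and invertible in $R$. Such a
module is isomorphic to $eR[y]$ for the idempotent
$e=|L|^{-1}\sum_{g\in L}g$. So $\Res EF^x$ is finitely generated
projective, as is its summand $NF^x$.
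\end{proof}

\begin{definition}[Chains]
For $l\ge0$ let $\ch_l(y,x)$ be the set of chains
$c=(y=x_0<x_1<\dots<x_l=x)$ in $X$. To $c$ we attach the
$\aut(x)$-$\aut(y)$-biset
\[
T(c)=\mor(x_{l-1},x_l)\times_{\aut(x_{l-1})}\dots
\times_{\aut(x_1)}\mor(x_0,x_1),
\]
with $T(c)=\aut(x)$ if $l=0$. It is denoted $S(c)$ in~\cite{FLS}.
\end{definition}

Iterating the definition of $N$ gives
\begin{equation}\label{equ:powers}
(N^lV)_y\cong\bigoplus_{x\in X}\;\bigoplus_{c\in\ch_l(y,x)}
V_x\otimes_{R[x]}RT(c).
\end{equation}
Only finitely many chains end at a given $x$. Therefore
\begin{equation}\label{equ:nilpotent}
N^lV=0\text{ for large $l$, if $V$ is finitely generated projective.}
\end{equation}

\section{Lifting resolutions}\label{sec:lifting}

Restriction carries a finite projective resolution of $M$ to one of
$\Res M$. In this section we go in the other direction. This is the only
step of the proof that requires a construction.

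\begin{lemma}[Lifting resolutions]\label{lem:lifting}
Let $M$ be an $R\Gamma$-module and $Q_*$ a finite projective resolution
of the family $\Res M$. Put $V_{-1}=0$ and $V_n=Q_n\oplus NV_{n-1}$ for
$n\ge0$. Then $M$ has a finite projective resolution of the form
\[
\cdots\to EV_2\to EV_1\to EV_0\to M\to0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, all $V_n$, $NV_n$, and $EV_n$ are finitely
generated projective. If $Q_n=0$ for $n>d$, then $V_{d+l}=N^lV_d$, which
vanishes for large $l$ by~\eqref{equ:nilpotent}.

Cut $Q_*$ into short exact sequences $0\to Z_{n+1}\to Q_n\to Z_n\to0$
with $Z_0=\Res M$. Starting from $M_0=M$, we construct $R\Gamma$-modules
$M_n$ with
\[
\Res M_n\cong Z_n\oplus NV_{n-1}
\]
and exact sequences $0\to M_{n+1}\to EV_n\to M_n\to0$. Splicing these
sequences proves the lemma.

Suppose $M_n$ is given. The direct sum of $Q_n\to Z_n$ and the identity
of $NV_{n-1}$ is an epimorphism $p\colon V_n\to\Res M_n$ with kernel
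$Z_{n+1}$. Let $M_{n+1}$ be the kernel of the morphism
$\widehat{p}\colon EV_n\to M_n$ of~\eqref{equ:hat}. Its restriction has
the form
\[
\Res\widehat{p}=(p,q)\colon V_n\oplus NV_n\to\Res M_n,
\]
so $\widehat{p}$ is onto. Since $NV_n$ is projective, $q=p\circ t$ for
some $t\colon NV_n\to V_n$. Thus $(v,w)$ lies in the kernel of $(p,q)$
exactly when $p(v+tw)=0$, and $(v,w)\mapsto(v+tw,w)$ is an isomorphism
\[
\Res M_{n+1}\xrightarrow{\ \cong\ }Z_{n+1}\oplus NV_n.\qedhere
\]
\end{proof}

\begin{remark}
Solving the recursion gives $V_n\cong\bigoplus_{i+l=n}N^lQ_i$. So
by~\eqref{equ:powers} the terms of the resolution are indexed by the
chains that appear in the M\"obius function. The functors $E$ and $N$
need not be exact, and the proof applies them only to projectives.
\end{remark}

\section{M\"obius inversion}\label{sec:moebius}

We now pass to Grothendieck groups and prove the theorem. By
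Lemma~\ref{lem:basic}, the functors $E$, $S$, $\Res$, and $N$ induce
homomorphisms, which we denote by the same letters.

\begin{definition}[The homomorphisms $\omega$ and $\mu$]
For a finitely generated projective family $V$, define elements
$\omega[V]$ and $\mu[V]$ of $\Split K_0(R\Gamma)$ by
\begin{align*}
(\omega[V])_y&=\sum_{x\in X}\bigl[V_x\otimes_{R[x]}R\mor(y,x)\bigr],\\
(\mu[V])_y&=\sum_{l\ge0}(-1)^l\sum_{x\in X}\;\sum_{c\in\ch_l(y,x)}
\bigl[V_x\otimes_{R[x]}RT(c)\bigr].
\end{align*}
\end{definition}

By Lemma~\ref{lem:basic} and~\eqref{equ:powers}, the modules in these
formulas are finitely generated projective, and
\begin{equation}\label{equ:series}
\omega=\Res\circ E=\id+N,\qquad \mu=\sum_{l\ge0}(-N)^l.
\end{equation}
The series is finite on each element by~\eqref{equ:nilpotent}.

\begin{theorem}[$K$-theoretic M\"obius inversion, Fiore--L\"uck--Sauer]
\label{the:main}
Let $\Gamma$ be a quasi-finite EI-category. Assume that the order of
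$\{g\in\aut(y)\mid f\circ g=f\}$ is invertible in $R$ for every morphism
$f\colon y\to x$.
\begin{enumerate}
\item\label{the:main:diagram} The rule $[V]\mapsto o(IV)$ defines a
homomorphism $I\colon\Split K_0(R\Gamma)\to K_0(R\Gamma)$. Each of
$(S,E)$, $(\Res,I)$, and $(\omega,\mu)$ is a pair of mutually inverse
isomorphisms, and the following diagram commutes.
\[
\xymatrix@C=2.5pc@R=3pc{
& K_0(R\Gamma)\ar@<-.6ex>[dl]_{S}\ar@<-.6ex>[dr]_{\Res} & \\
\Split K_0(R\Gamma)\ar@<-.6ex>[ur]_{E}\ar@<-.6ex>[rr]_{\omega} & &
\Split K_0(R\Gamma)\ar@<-.6ex>[ul]_{I}\ar@<-.6ex>[ll]_{\mu}}
\]
\item\label{the:main:o} The category $\Gamma$ is of type (FP$_R$) if and
only if $\iso(\Gamma)$ is finite and every $\aut(x)$ is of type
(FP$_R$). In this case, with $\eta=(o(\aut(x);R))_{x\in X}$, we have
\[
\Res\bigl(o(\Gamma;R)\bigr)=\eta
\qquad\text{and}\qquad
S\bigl(o(\Gamma;R)\bigr)=\mu(\eta).
\]
\end{enumerate}
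\end{theorem}

\begin{proof}
The functor $\Res$ is exact and preserves finitely generated projectives.
Together with Lemma~\ref{lem:lifting}, this shows that an
$R\Gamma$-module $M$ has a finite projective resolution if and only if
$\Res M$ has one, and that then
\begin{equation}\label{equ:res_o}
\Res\bigl(o(M)\bigr)=o(\Res M).
\end{equation}

(\ref{the:main:diagram}) The maps $\omega$ and $\mu$ are mutually inverse
by~\eqref{equ:series}.

Let $P$ be a finitely generated projective $R\Gamma$-module. The family
$\Res P$ is its own finite projective resolution, so
Lemma~\ref{lem:lifting} gives $[P]=o(P)=\sum_n(-1)^n[EV_n]$. Hence $E$ is
onto. Since $S\circ E=\id$, the maps $S$ and $E$ are mutually inverse.
Consequently $\Res=\omega\circ S$ is an isomorphism as well.

Let $V$ be a finitely generated projective family. As $\Res IV=V$, the
obstruction $o(IV)$ is defined, and $\Res(o(IV))=[V]$
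by~\eqref{equ:res_o}. So $I$ is well defined and equals $\Res^{-1}$. The
diagram commutes because $\omega=\Res\circ E$ and opposite arrows are
inverse.

(\ref{the:main:o}) The family $\Res\underline{R}$ has the trivial
$R[x]$-module $R\neq0$ at every $x$. It therefore has a finite projective
resolution exactly when $X$ is finite and every $\aut(x)$ is of type
(FP$_R$). In this case~\eqref{equ:res_o} gives
$\Res(o(\Gamma;R))=\eta$, and $S=\mu\circ\Res$ gives the second formula.
\end{proof}

\begin{remark}
L\"uck~\cite[Theorem~10.34]{Lueck89} proves that $S$ and $E$ are mutually
inverse for every EI-category. We have not used that result. We recover
it only under the hypotheses of Theorem~\ref{the:main}.
\end{remark}

\section{M\"obius inversion and the \texorpdfstring{$L^2$}{L2}-rank}
\label{sec:L2}

In this section $R=\IQ$. We show that for free $\Gamma$ the maps $\omega$
and $\mu$ descend along the $L^2$-rank to rational matrices. The point is
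that tensoring with a suitable biset multiplies the rank by a constant.
In~\cite[Lemma~6.28]{FLS} this is reduced to permutation modules by
condition~(I) and Artin induction. We compute it directly from a dual
basis, as is customary for Hattori--Stallings ranks (see
Bass~\cite{Bass}).

For a group $G$ let $\tr_G\colon\IQ G\to\IQ$ be the coefficient of the
identity. A finitely generated projective right $\IQ G$-module $P$ has a
finite \emph{dual basis}, that is, elements $p_i\in P$ and $\IQ G$-maps
$\varphi_i\colon P\to\IQ G$ with $p=\sum_ip_i\varphi_i(p)$ for all
$p\in P$.

\begin{definition}[$L^2$-rank]
The \emph{$L^2$-rank} of $P$ is
$\rk_G^{(2)}(P)=\sum_i\tr_G\varphi_i(p_i)\in\IQ$. Applying it
componentwise gives a homomorphism
$\rk^{(2)}\colon\Split K_0(\IQ\Gamma)\to\bigoplus_{x\in X}\IQ$.
\end{definition}

The number does not depend on the dual basis. If $(p_j',\varphi_j')$ is
another one, then both sums equal
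$\sum_{i,j}\tr_G(\varphi_i(p_j')\varphi_j'(p_i))$, because
$\tr_G(ab)=\tr_G(ba)$. It is the trace of the idempotent matrix
$(\varphi_i(p_j))$, whose image is isomorphic to $P$. So it is by
definition the von Neumann dimension of $P\otimes_{\IQ G}\mathcal{N}(G)$
(see L\"uck~\cite[Section~6.1]{Lueck02}).

For $\Gamma$ of type (FP$_\IQ$), the \emph{functorial $L^2$-Euler
characteristic} is
\[
\chi_f^{(2)}(\Gamma)=\rk^{(2)}S\bigl(o(\Gamma;\IQ)\bigr),
\]
and the \emph{$L^2$-Euler characteristic} $\chi^{(2)}(\Gamma)$ is the sum
of its components. Extending scalars to $\IC$ does not change these
traces, so these are the invariants of~\cite{FLS}.

\begin{lemma}[Bisets and the $L^2$-rank]\label{lem:biset}
Let $T$ be an $H$-$G$-biset on which $H$ acts freely, and on which $G$
acts with finitely many orbits and finite isotropy groups. Then every
finitely generated projective right $\IQ H$-module $P$ satisfies
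\[
\rk_G^{(2)}(P\otimes_{\IQ H}\IQ T)=\rk_H^{(2)}(P)\cdot\rk_G^{(2)}(\IQ T).
\]
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_r$ represent the $G$-orbits, with isotropy groups
$L_1,\dots,L_r$. Define $\IQ G$-maps $\psi_j\colon\IQ T\to\IQ G$ by
\[
\psi_j(t)=\frac{1}{|L_j|}\sum_{g\in G,\ t_jg=t}g\qquad(t\in T).
\]
Then $(t_j,\psi_j)$ is a dual basis of $\IQ T$, so
$\rk_G^{(2)}(\IQ T)=\sum_j1/|L_j|$. For $h\in H$, the number
$\tr_G\psi_j(ht_j)$ is $1/|L_j|$ if $ht_j=t_j$ and zero otherwise. Since
$H$ acts freely,
\[
\tr_G\psi_j(at_j)=\tr_H(a)/|L_j|\qquad\text{for all }a\in\IQ H.
\]
If $(p_i,\varphi_i)$ is a dual basis of $P$, then the elements
$p_i\otimes t_j$ and the maps $p\otimes t\mapsto\psi_j(\varphi_i(p)t)$
form a dual basis of $P\otimes_{\IQ H}\IQ T$. The rank of this module is
therefore
\[
\sum_{i,j}\tr_G\psi_j\bigl(\varphi_i(p_i)t_j\bigr)
=\sum_i\tr_H\varphi_i(p_i)\cdot\sum_j\frac{1}{|L_j|}.\qedhere
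\]
\end{proof}

Let $(e_x)$ be the standard basis of $\bigoplus_{x\in X}\IQ$.
Following~\cite{FLS}, define endomorphisms $\oom$ and $\omu$ of this
vector space by
\begin{align*}
\oom(e_x)&=\sum_{y}\rk^{(2)}_{\aut(y)}\bigl(\IQ\mor(y,x)\bigr)\,e_y,\\
\omu(e_x)&=\sum_{y}\sum_{l\ge0}(-1)^l\sum_{c\in\ch_l(y,x)}
\rk^{(2)}_{\aut(y)}\bigl(\IQ T(c)\bigr)\,e_y.
\end{align*}

\begin{theorem}[$L^2$-M\"obius inversion without condition (I)]
\label{the:L2}
Let $\Gamma$ be a quasi-finite, free EI-category.
\begin{enumerate}
\item\label{the:L2:maps} The maps $\oom$ and $\omu$ are mutually inverse,
and
\[
\rk^{(2)}\circ\,\omega=\oom\circ\rk^{(2)},\qquad
\rk^{(2)}\circ\,\mu=\omu\circ\rk^{(2)}.
\]
\item\label{the:L2:chi} If $\Gamma$ is of type (FP$_\IQ$), then
$\chi_f^{(2)}(\Gamma)=\omu\bigl((\chi^{(2)}(\aut(x)))_{x\in X}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{the:L2:maps}) Lemma~\ref{lem:biset} for the bisets $\mor(y,x)$
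gives $\rk^{(2)}\circ\,\omega=\oom\circ\rk^{(2)}$. The matrix of $\oom$
is triangular with ones on the diagonal, and each $x$ has only finitely
many $y\le x$. So $\oom$ is invertible, and
$\rk^{(2)}\circ\,\mu=(\oom)^{-1}\circ\rk^{(2)}$. Evaluate this identity
on the family with $\IQ[x]$ at $x$ and zero elsewhere. The left side
gives $\omu(e_x)$ and the right side gives $(\oom)^{-1}(e_x)$.

(\ref{the:L2:chi}) Apply $\rk^{(2)}$ to the equation
$S(o(\Gamma;\IQ))=\mu(\eta)$ of Theorem~\ref{the:main}.
\end{proof}

\section{Examples}\label{sec:examples}

We first write out Lemma~\ref{lem:lifting} for a category with two
objects. We then apply Theorem~\ref{the:L2} to finite categories and to
the proper orbit category.

\begin{example}[A biset]
Suppose $X=\{y<x\}$, and put $H=\aut(x)$, $G=\aut(y)$, and
$T=\mor(y,x)$. Writing families as pairs $(V_x,V_y)$, we have
$N(V_x,V_y)=(0,V_x\otimes_{RH}RT)$. Let $A_*$ and $B_*$ be finite
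projective resolutions of $R$ over $RH$ and $RG$. Then
Lemma~\ref{lem:lifting} resolves $\underline{R}$ by the modules
\[
E\bigl(A_n,\;B_n\oplus(A_{n-1}\otimes_{RH}RT)\bigr),
\]
and hence
\[
S\bigl(o(\Gamma;R)\bigr)=
\Bigl(o(H;R),\;o(G;R)-\sum_{n\ge0}(-1)^n[A_n\otimes_{RH}RT]\Bigr).
\]
No freeness is needed here. It cannot be dropped from
Lemma~\ref{lem:biset}: if $H=\IZ/2$, $G$ is trivial, $T$ is a point, and
$P=\IQ$, then the two sides are $1$ and $1/2$.
\end{example}

\begin{example}[Leinster's Euler characteristic]
Let $\Gamma$ be a finite, skeletal, free EI-category. It is of type
(FP$_\IQ$) by Theorem~\ref{the:main}. For a finite group $G$ we have
$\rk_G^{(2)}(P)=\dim_\IQ(P)/|G|$. Writing
$\chi_f^{(2)}(\Gamma)=(k^x)_{x\in X}$, we get from Theorem~\ref{the:L2}
\[
\sum_{x\in X}\frac{|\mor(y,x)|}{|\aut(y)|}\,k^x=\frac{1}{|\aut(y)|}
\qquad\text{for all }y\in X.
\]
Thus $(k^x)$ is a weighting in the sense of Leinster~\cite{Leinster}. A
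coweighting also exists, because the matrix $(|\mor(y,x)|)$ is triangular
with nonzero diagonal. So Leinster's Euler characteristic is
$\sum_xk^x=\chi^{(2)}(\Gamma)$, which recovers~\cite[Lemma~7.3]{FLS}.
\end{example}

\begin{example}[The proper orbit category]
For a group $G$ let $\uor{G}$ be the category of $G$-sets $G/H$ with $H$
finite, and $G$-maps. The morphisms $G/H\to G/K$ correspond to the cosets
$gK$ with $g^{-1}Hg\subseteq K$. Hence $\uor{G}$ is an EI-category, and
the automorphism group of $G/H$ is $W_GH=N_GH/H$. It is free because all
its morphisms are surjective. It is also quasi-finite. Indeed, $K$ has
finitely many subgroups, the $W_GH$-orbit of $gK$ is determined by the
subgroup $g^{-1}Hg$ of $K$, and the isotropy group
$(N_GH\cap gKg^{-1})/H$ is finite. Theorem~\ref{the:L2} now gives
\[
\chi_f^{(2)}(\uor{G})=
\omu\Bigl(\bigl(\chi^{(2)}(W_GH)\bigr)_{(H),\,|H|<\infty}\Bigr)
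\]
whenever $\uor{G}$ is of type (FP$_\IQ$). This
is~\cite[Lemma~8.13\,(i)]{FLS} with condition~(I) removed.
\end{example}

\end{document}
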